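\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Warped AdS$_3$ black hole entropy\\ and modular crossing at negative level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The entropy of a warped AdS$_3$ black hole is a charged Cardy term plus a \emph{frozen} term linear in the mass. We ask whether it can be the logarithm of a number of states in a modular covariant spectrum. For the usual torus trace the answer is negative: at negative Kac-Moody level, convergence and covariance bound every real $U(1)$ charge, even when imaginary charges are allowed. We therefore extend the modular law to a trace with a potential for the square of the charge, which can converge on black hole spectra. We solve the resulting crossing equation exactly, with integer degeneracies and central terms matching topologically massive gravity. For every solution with an imaginary vacuum charge we prove the entropy formula at each individual spin, including its logarithmic and constant terms, with an optimal remainder. The frozen chemical potential is shown to be quantized, and to vanish if all charges are real.
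\end{abstract}

\tableofcontents

\section{Introduction and main results}

A warped AdS$_3$ black hole of mass $M$ and angular momentum $J$ in topologically massive gravity (TMG) \cite{ALPSS} has entropy
\be
\label{eq:S}
S=\beta_l\,M+S_r\ ,\qquad S_r=2\pi\sqrt{\frac c6\left(-J-\frac{M^2}{k}\right)}\ .
\ee
Here $c>0$ and $k<0$ are the central charge and level of the asymptotic Virasoro-Kac-Moody algebra \cite{CD}, and $\beta_l$ is a constant of the theory. The second term is the charged Cardy formula, with $-J=L_0-c/24$ and $M=Q_0$ the $U(1)$ charge. The first term has no counterpart in an ordinary charged CFT$_2$ with a neutral vacuum.

There are two accounts of this term in the dual warped CFT (WCFT). Detournay, Hartman and Hofman \cite{DHH} obtained it from a saddle point, assuming that the vacuum has imaginary charge; see \cite{LT} for a recent realization in Einstein gravity. Hristov and Pozzi \cite{HP} split the thermodynamics into left- and right-moving parts. They found that the left-moving action vanishes and that the right-moving action has exactly the charged Cardy form with a neutral vacuum. They attributed $\beta_l M$ to a \emph{frozen} left-moving state with chemical potential $\underline\mu=i\beta_l$. They left open both a quantum determination of $\underline\mu$ and an example with computable degeneracies.

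Both accounts start from a modular covariant trace $Z(\tau,z)=\Tr\, e^{2\pi i\tau(L_0-c/24)+2\pi izQ_0}$, as do the bootstrap analysis of \cite{AS} and the near-extremal analysis of \cite{ACDM}. Apolo and Song \cite{AS} showed that at $k<0$ such a trace, with positive norm primaries, needs at least two states of imaginary charge. To our knowledge it has not been decided whether it can then contain the black holes, and no exactly covariant negative-level spectrum obeying \eqref{eq:S} has been exhibited.

Our first result is that it cannot contain them. If $Z$ converges near $z=0$ and is covariant, and the Sugawara bound holds, then every real charge satisfies
\be
\label{eq:introbound}
M^2\le |k|\left(\frac{c}{24}-\min L_0\right)\ ,
\ee
however many imaginary charges are present. So no truncation of the black hole spectrum that keeps arbitrarily large masses has such a partition function.

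The obstruction is the growth of the Sugawara factor $e^{2\pi i\tau Q_0^2/k}$. We give $Q_0^2/k$ its own potential $\sigma$, as in the quadratic ensemble of \cite{DHH}. A heat equation then fixes the modular law in $\sigma$ uniquely. We postulate this law, \eqref{eq:crossing} below, in the half-plane where real charges are damped. It has exact solutions with integer degeneracies: every compact CFT$_2$ with a left-moving $U(1)$ current gives one.

For any solution whose vacuum has the largest imaginary charge, we then prove that the number of states of spin $J$ per unit mass is
\be
\label{eq:introS}
\log\varrho=\beta_l\,M+S_r-2\log S_r+\log\frac{8\pi^2 g\,(c/24)^{3/2}}{\sqrt{|k|}}+o(1)\ ,
\ee
where $g$ is the number of vacua. The count in a sharp mass window of width $\Delta$ has relative error $O(1/M\Delta)$, which is optimal. The estimate is uniform as soon as $M$ and $S_r$ are both large. It needs no twist gap and no average over spins, and it holds for both signs of $J$. The frozen potential is not an input. It obeys
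\be
\label{eq:introquant}
\beta_l=\frac{4\pi\,|Q_0^{\rm vac}|}{|k|}\ ,\qquad \beta_l^2=\frac{2\pi^2}{3|k|}\,(c-2-8N)\ ,\quad N\in\mathbb Z\ .
\ee
The first relation is the saddle-point value of \cite{DHH}, which here becomes a theorem. We also prove the converse statement that there is no linear term if all charges are real. The second relation is a quantization condition. The action found in \cite{HP} is recovered as the vacuum term of the crossing equation.

The bound \eqref{eq:introbound} uses only the standard assumptions. The other results are proved from the crossing law, which is a postulate with the same status as modular covariance in earlier work. We do not derive it from a path integral. The counting argument adapts the band-limited Tauberian method developed for ordinary CFTs in \cite{MZ,PS,MP,PQR}.

Section~\ref{sec:wcft} contains the field theory results. Section~\ref{sec:bh} collects the gravitational data, and Section~\ref{sec:match} compares the two sides. The estimates for the density of states are proved in Appendices~\ref{app:bulk} and~\ref{app:edge}.

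\section{Modular crossing and warped CFT}
\label{sec:wcft}

We work with the algebra
\be
\label{eq:algebra}
\begin{gathered}
[L_m,L_{m'}]=(m-m')L_{m+m'}+\frac{c}{12}(m^3-m)\,\delta_{m+m'}\ ,\\
[L_m,Q_{m'}]=-m'\,Q_{m+m'}\ ,\qquad [Q_m,Q_{m'}]=\frac k2\,m\,\delta_{m+m'}\ ,
\end{gathered}
\ee
and set $\kappa:=-k>0$ and $a:=c/24>0$. The space of states has a countable basis of joint eigenvectors of $L_0$ and $Q_0$, which we label by
\be
n:=L_0-a\ ,\qquad p:=Q_0\ ,\qquad F:=\frac{p^2}{\kappa}\ ,\qquad E:=n+F\ .
\ee
Following \cite{AS}, we assume throughout that each charge is real or imaginary and that the Sugawara bound $L_0\ge Q_0^2/k$ holds:
\be
\label{eq:sug}
p\in\mathbb R\cup i\mathbb R\ ,\qquad E\ge -a\ .
\ee
The letter $C$ denotes positive constants that depend only on the spectrum.

\subsection{Convergent traces}

The usual partition function and its transformation law \cite{DHH} are
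\be
\label{eq:jacobi}
Z(\tau,z)=\sum_j D_j(\tau)\,q^{n_j}e^{2\pi izp_j}\ ,\qquad Z(\tau,z)=e^{\frac{i\pi\kappa z^2}{2\tau}}\,Z\Big(-\frac1\tau,\frac z\tau\Big)\ ,
\ee
with $q=e^{2\pi i\tau}$. The sum may run over all states, with $D_j=1$. It may also run over primaries, with $D_j=\prod_m(1-q^m)^{-2}$ or with the norm-weighted factor $\prod_m(1-q^{2m})^{-1}$ used in \cite{AS,HP}, times $1-q$ for a vacuum module. We need only two properties, which hold in all these cases: $D_j(it)\ge\frac12$ for $t>0$, and $D_j(it)\le C$ for $t\ge1$.

\begin{result}
\label{res:nogo}
Suppose that $Z(it,0)$ converges for all $t>0$, that $Z(i,z)$ converges absolutely in a disc around $z=0$, and that the law \eqref{eq:jacobi} holds at these points. Then $n$ has a minimum $-a_0\le0$, and every real charge obeys $p^2\le\kappa\,a_0$.
\end{result}

\begin{proof}
Convergence of $Z(it,0)$ leaves finitely many $n_j$ below any given value, so there is a minimum $-a_0$. For $t\ge1$ we have $Z(it,0)\le Ce^{2\pi a_0t}$. Hence for $0<\epsilon<1$
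\be
\label{eq:growth}
\sum_je^{-2\pi\epsilon n_j}\le 2Z(i\epsilon,0)=2Z(i/\epsilon,0)\le Ce^{2\pi a_0/\epsilon}\ ,
\ee
and $\epsilon\to0$ shows that $a_0\ge0$.

Write $Z(i,z)=A(z)+B(z)$, where $A$ collects the real charges and $B$ the non-zero imaginary ones. Each is a sum of terms $w_je^{2\pi izp_j}$ with $0<w_j\le Ce^{-2\pi n_j}$. For an imaginary charge, \eqref{eq:sug} reads $|p_j|^2\le\kappa(n_j+a)$, so
\be
2|z||p_j|\le 2(1-\epsilon)(n_j+a)+\frac{\kappa|z|^2}{2(1-\epsilon)}\ .
\ee
With \eqref{eq:growth} this shows that $B$ is entire and that
\be
\label{eq:Bbound}
|B(z)|\le C\exp\left(\frac{\pi\kappa|z|^2}{2(1-\epsilon)}+\frac{2\pi a_0}{\epsilon}\right)\ .
\ee

The series $A(z)$ converges in a strip around the real axis. At $\tau=i$ the law \eqref{eq:jacobi} becomes
\be
\label{eq:fixed}
A(-iz)=e^{-\pi\kappa z^2/2}\big(A(z)+B(z)\big)-B(-iz)\ ,
\ee
and the right side is holomorphic in that strip. For real $z=x$ the left side is $\sum w_je^{2\pi xp_j}$, the Laplace transform of a positive measure. Such a transform is singular at any finite endpoint of its interval of convergence \cite[Ch.~II, \S5]{Widder}. It therefore converges, and \eqref{eq:fixed} holds, for all real $x$.

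For real $x$, both $|A(x)|$ and $|B(-ix)|$ are at most $Z(i,0)$. Keep a single real charge on the left of \eqref{eq:fixed}, and use \eqref{eq:Bbound} with $\epsilon=\lambda/(\lambda+|x|)$ for any $\lambda>0$. This gives
\be
w_j\,e^{2\pi xp_j}\le C\exp\left[|x|\left(\frac{\pi\kappa\lambda}{2}+\frac{2\pi a_0}{\lambda}\right)\right]\ .
\ee
Sending $x\to\pm\infty$ and minimizing over $\lambda$, we find $|p_j|\le\sqrt{\kappa a_0}$.
\end{proof}

If $B=0$, the right side of \eqref{eq:fixed} tends to zero as $x\to\pm\infty$, which is impossible. This is the need for imaginary charges found in \cite{AS}. Result~\ref{res:nogo} shows that adding them does not make room for heavy black holes. In particular, imposing $L_0\ge0$ as in \cite{ACDM} gives $p^2\le\kappa c/24$.

\subsection{Adding a potential for $Q_0^2$}

From now on we use the ordinary trace, in which each basis state counts once. Define
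\be
\label{eq:Z3}
\cZ(\tau,\sigma,z):=\Tr\,\big[q^{E}\,\psi_p(\sigma,z)\big]\ ,\qquad \psi_p(\sigma,z):=e^{-2\pi i\sigma p^2/\kappa+2\pi izp}\ .
\ee
At $\sigma=\tau$ this is $Z(\tau,z)$. At $z=0$ it is the partition function of the quadratic ensemble \cite{DHH,ACDM}. Each $\psi_p$, and hence $\cZ$, solves the heat equation
\be
\label{eq:heat}
\partial_\sigma\psi=\frac{i}{2\pi\kappa}\,\partial_z^2\psi\ ,
\ee
of a type familiar from flavored partition functions, see e.g.\ \cite{DDKMM}. Its solutions are preserved by the map $\psi\mapsto\sigma^{-1/2}e^{i\pi\kappa z^2/2\sigma}\psi(-1/\sigma,z/\sigma)$. So whenever \eqref{eq:jacobi} holds, the functions
\be
\cZ(\tau,\sigma,z)\qquad\text{and}\qquad(\tau/\sigma)^{1/2}\,e^{\frac{i\pi\kappa z^2}{2\sigma}}\,\cZ(-1/\tau,-1/\sigma,z/\sigma)
\ee
solve the same heat equation with the same value at $\sigma=\tau$. They then agree to all orders in $\sigma-\tau$. The usual law thus has a unique extension to $\sigma\neq\tau$.

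Large real charges are damped in \eqref{eq:Z3} only for $\im\sigma<0$. We impose the extended law in that half-plane, with its constant phase fixed by positivity of the trace:
\be
\label{eq:crossing}
\cZ(\tau,\sigma,z)=\frac{\sqrt{-i\tau}}{\sqrt{i\sigma}}\;e^{\frac{i\pi\kappa z^2}{2\sigma}}\;\cZ\Big(-\frac1\tau,-\frac1\sigma,\frac z\sigma\Big)\ ,\qquad \im\tau>0>\im\sigma\ .
\ee
At $z=0$ this differs from the exact invariance assigned to the quadratic ensemble in \cite{DHH,ACDM} by the square-root prefactor. The prefactor does not affect the leading entropy, but it fixes the logarithmic term.

The choice of half-plane has a simple meaning. For $\im\sigma<0$ and any complex $p$,
\be
\label{eq:kernel}
\frac{e^{i\pi\kappa z^2/2\sigma}}{\sqrt{i\sigma}}\,\psi_p\Big(-\frac1\sigma,\frac z\sigma\Big)=\sqrt{\frac2\kappa}\int_{\mathbb R}\dd p'\,e^{4\pi ipp'/\kappa}\,\psi_{p'}(\sigma,z)\ .
\ee
At $\sigma=\tau\in i\mathbb R_+$ the contour must be rotated to imaginary $p'$; modular kernels for imaginary charges were obtained in \cite{ASimon}. Equation \eqref{eq:crossing} keeps the kernel and places it on the real charges, where the black holes are.

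We call a spectrum obeying \eqref{eq:sug} \emph{modular} if it has the following properties.
\begin{itemize}
\item[(W1)] $F\ge-b$ for some $b\ge0$, and $\cZ(\tau,\sigma,0)$ converges for $\im\tau>0>\im\sigma$.
\item[(W2)] The crossing equation \eqref{eq:crossing} holds.
\item[(W3)] The values of $n$ differ by integers.
\item[(W4)] There are $g\ge1$ \emph{vacua}, that is, states with $E=-a$ and $F=-b$.
\end{itemize}
By (W1), $\cZ$ is entire in $z$. Condition (W3) is the quantization of angular momentum. Condition (W4) says that the vacuum has the largest imaginary charge, $|Q_0^{\rm vac}|=\sqrt{\kappa b}$, as also assumed in \cite{ACDM}. Applying \eqref{eq:crossing} twice sends $z\to-z$, so the charges $p$ and $-p$ have equal multiplicity at each $n$. We define
\be
\label{eq:betal}
\beta_l:=4\pi\sqrt{b/\kappa}\ .
\ee
For a vacuum, the kernel in \eqref{eq:kernel} is then $\sqrt{2/\kappa}\,e^{\pm\beta_lp'}$.

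\begin{result}
\label{res:quant}
In a modular spectrum $c-24b=2+8N$ with $N\in\mathbb Z$. Equivalently, $\beta_l$ obeys \eqref{eq:introquant}.
\end{result}

\begin{proof}
Let $\Phi(\tau,\sigma)=\cZ(\tau,\sigma,0)\,\eta(\tau)/\eta(-\sigma)$, and let the modular group act on $\tau$ and $\sigma$ together. By \eqref{eq:crossing}, $\Phi$ is invariant under $S$. By (W3) and (W4), $T$ multiplies it by $e^{2\pi i(b-a+1/12)}$. Since $(ST)^3$ acts trivially and $\Phi\neq0$, we get $3(b-a+\frac1{12})\in\mathbb Z$.
\end{proof}

The relation $(ST)^3=1$ was applied to the usual warped trace in \cite{CHS}.

\subsection{Exact solutions}

Let $\cC$ be a compact unitary CFT$_2$ with a unique vacuum, integer spins and an $S$-invariant partition function $Z_\cC$. Denote its right- and left-moving weights by $h,\tilde h$ and its central charges by $c_R,c_L$. Assume that it has a left-moving $U(1)$ current.

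\begin{result}
\label{res:exist}
For each such $\cC$ and each $k<0$ there is a representation of \eqref{eq:algebra} with a modular spectrum, for which
\be
\label{eq:ZfromC}
c=c_R+1\ ,\qquad 24b=c_L-1\ ,\qquad g=2\ ,\qquad \cZ(\tau,\sigma,0)=2\,\frac{\eta(-\sigma)}{\eta(\tau)}\,Z_\cC(\tau,\sigma)\ .
\ee
\end{result}

\begin{proof}
The idea is to move the oscillators of the current from the left to the right. Let $\cH'\subset\cH_\cC$ be the subspace annihilated by the positive modes of the current, so that $\cH_\cC$ is $\cH'$ times a Fock space. The right-moving Virasoro generators $L^\cC_m$ act on $\cH'$ and commute with $\tilde h$. Let $\mathcal F$ be the Fock space of oscillators $Q_{m\ne0}$ at level $k$. On $\cH'\otimes\mathbb C^2\otimes\mathcal F$ define
\be
Q_0=\pm\sqrt{\kappa\Big(\tilde h-\frac{c_L-1}{24}\Big)}\ ,\qquad L_m=L^\cC_m+\frac1k\sum_j:\!Q_{m-j}Q_j\!:\ ,
\ee
where the sign labels the two basis vectors of $\mathbb C^2$. Since $Q_0$ commutes with all generators, the Sugawara construction gives \eqref{eq:algebra} with $c=c_R+1$.

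A state at oscillator level $N_{\rm osc}$ has $E=h+N_{\rm osc}-a$ and $F=\tilde h-b$. This gives \eqref{eq:sug}, (W1), (W3), (W4) and the formula for $\cZ(\tau,\sigma,0)$. The invariance of $Z_\cC$ extends from $\sigma=\bar\tau$ to independent $\tau$ and $\sigma$ by analyticity, so \eqref{eq:crossing} holds at $z=0$. Both sides of \eqref{eq:crossing} are entire and even in $z$, and both solve \eqref{eq:heat}. Their Taylor coefficients in $z$ are therefore determined by their values at $z=0$, and (W2) follows.
\end{proof}

For an explicit family, take $m\ge1$ right-moving and $m'\ge1$ left-moving copies of the level one $E_8$ theory. Then $c=8m+1$ and $24b=8m'-1$, and in terms of Klein's $j$-function
\be
\label{eq:E8}
\begin{gathered}
\cZ(\tau,\sigma,z)=2\,\frac{j(\tau)^{m/3}}{\eta(\tau)}\sum_{r\ge0}d_r\,e^{-2\pi i\sigma(r-b)}\cos\Big(2\pi z\sqrt{\kappa(r-b)}\Big)\ ,\\
\sum_{r\ge0}d_r\,q^{r-b}=\eta(\tau)\,j(\tau)^{m'/3}\ .
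\end{gathered}
\ee
All degeneracies are non-negative integers. Only finitely many values of the charge are imaginary, and the real ones are unbounded.

\subsection{Density of states}

Write $Y(u,v):=\cZ(iu,-iv,0)=\Tr\,e^{-2\pi(uE+vF)}$ for $\re u,\re v>0$. The crossing equation reads
\be
\label{eq:Y}
Y(u,v)=u^{1/2}\,v^{-1/2}\,Y(1/u,1/v)\ .
\ee
For real $t,s>0$ it implies $Y(t,s)\le C\,w_r(t)\,w_l(s)$, with
\be
\label{eq:apriori}
w_r(t)=\begin{cases}e^{2\pi at}& t\ge1\\ t^{1/2}e^{2\pi a/t}& t\le1\end{cases}\ ,\qquad
w_l(s)=\begin{cases}e^{2\pi bs}& s\ge1\\ s^{-1/2}e^{2\pi b/s}& s\le1\end{cases}\ .
\ee
Indeed, for $t,s\ge1$ the bound follows from $E\ge-a$ and $F\ge-b$. For $t\ge1\ge s$ we use $Y(t,s)\le e^{2\pi a(t-1)}Y(1,s)=e^{2\pi a(t-1)}s^{-1/2}Y(1,1/s)$. The cases with $t\le1$ follow from these two by \eqref{eq:Y}.

This already shows that a frozen term requires imaginary charges. The number of states with $E\le E_0$ and $F\le F_0$ is at most $e^{2\pi(tE_0+sF_0)}Y(t,s)$. If all charges are real we may take $b=0$. Choosing $t=\sqrt{a/E_0}$ and $s=1/F_0$, we find for large $E_0$ and $F_0$
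\be
\label{eq:nofrozen}
\#\{E\le E_0,\ F\le F_0\}\le C\sqrt{F_0}\;e^{4\pi\sqrt{aE_0}}\ .
\ee
The entropy then exceeds the charged Cardy term by at most $\log M+O(1)$. Only (W1) and (W2) were used.

For $b>0$ we define
\be
\label{eq:rho}
\rho_r(E)=\sqrt{\frac a2}\;\frac{e^{4\pi\sqrt{aE}}}{E}\ ,\qquad\rho_l(F)=\sqrt{\frac2F}\,\cosh\big(4\pi\sqrt{bF}\big)\ ,
\ee
and the corresponding density per unit positive charge,
\be
\label{eq:varrho}
\varrho(n,p)=g\,\sqrt{\frac2\kappa}\;\cosh(\beta_l\,p)\;\rho_r\Big(n+\frac{p^2}{\kappa}\Big)\ .
\ee

\begin{result}
\label{res:count}
Consider a modular spectrum with $b>0$. Let $n$ lie in the class of {\rm(W3)}, let $M>0$, and set $F_0=M^2/\kappa$, $E_0=n+F_0$ and $\Lambda=\min(\sqrt{E_0},\sqrt{F_0})$. If $E_0$ and $F_0$ are large enough, then for every $\Delta\ge0$ with $(M+\Delta)^2-M^2\le\kappa\Lambda$,
\be
\label{eq:count}
\#\{L_0-a=n,\ M\le Q_0\le M+\Delta\}=\int_M^{M+\Delta}\varrho(n,p)\,\dd p+O\left(\frac{\varrho(n,M)}{M}\right)\ .
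\ee
The implied constant does not depend on $n$, $M$ or $\Delta$.
\end{result}

The proof is in Appendix~\ref{app:bulk}. The density changes by a bounded factor across the window, so the relative error is $O(1/M\Delta)$. Longer windows are obtained by adding shorter ones. The remainder cannot be improved in general. In \eqref{eq:E8} the values of $F$ are spaced by one, so a window with $\Delta=\kappa/4M$ can be empty. Taking the logarithm of \eqref{eq:varrho}, with $n=-J$ and $S_r=4\pi\sqrt{aE_0}$, gives \eqref{eq:introS}.

It remains to treat the two edges, where one of $E$ and $F$ stays finite. There the answer depends on all the states that saturate one of the two lower bounds.

\begin{result}
\label{res:edge}
In a modular spectrum with $b>0$, for all $s,t>0$,
\begin{align}
\lim_{n\to+\infty}\frac{1}{\rho_r(n)}\Tr_{L_0-a=n}\,e^{-2\pi sF}&=s^{-1/2}\,\Tr_{E=-a}\,e^{-2\pi F/s}\ ,\label{eq:edge1}\\
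\lim_{n\to-\infty}\frac{1}{\rho_l(|n|)}\Tr_{L_0-a=n}\,e^{-2\pi tE}&=t^{1/2}\,\Tr_{F=-b}\,e^{-2\pi E/t}\ .\label{eq:edge2}
\end{align}
\end{result}

The proof is in Appendix~\ref{app:edge}. Limits of this kind were proved in \cite{PQR}, with error bounds, for ordinary CFTs with a twist gap.

\subsubsection*{Cardy limit at fixed charge}

Suppose that the vacua are the only states with $E=-a$. The right side of \eqref{eq:edge1} is then $g\,s^{-1/2}e^{2\pi b/s}$, the Laplace transform of $g\rho_l$. Pointwise convergence of the Laplace transforms of positive measures implies convergence of the measures on bounded intervals whose endpoints carry no limiting mass \cite[\S XIII.1]{Feller}. Hence for fixed $0<M_1<M_2$ and $n\to\infty$,
\be
\label{eq:cosh}
\#\{L_0-a=n,\ M_1\le Q_0\le M_2\}\sim g\sqrt{\frac2\kappa}\,\rho_r(n)\int_{M_1}^{M_2}\cosh(\beta_l\,p)\,\dd p\ .
\ee
At finite mass the frozen factor is therefore $2\cosh\beta_lM$, in place of the $e^{\beta_lM}$ proposed in \cite{HP}. The extra hypothesis is needed. It fails for \eqref{eq:E8}, where the limiting distribution is discrete.

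\subsubsection*{Near-extremal limit}

Suppose instead that the states with $F=-b$ form $g$ vacuum modules, each with $\Tr q^E=q^{-a}(1-q)\prod_m(1-q^m)^{-2}$. The right side of \eqref{eq:edge2} is then
\be
\frac{g}{\eta(it)^2}\;t^{-1/2}\big(1-e^{-2\pi/t}\big)\exp\left(\frac{\pi(c-2)}{12\,t}\right)\ .
\ee
The factor $\eta^{-2}$ counts descendants. For $t\gg1$ the rest has the Schwarzian $t^{-3/2}$ behavior obtained in \cite{ACDM} from a saddle point at large $c$. Here it holds at finite $c$, as a limit along individual spins.

\section{Warped AdS$_3$ black holes in natural variables}
\label{sec:bh}

We now recall the classical data \cite{ALPSS,CD,HP}. TMG has Newton constant $G$, cosmological constant $-1/l^2$ and Chern-Simons coupling $\mu=3\nu/l$. The central terms of its warped sector are\footnote{The constants called $c_r$ and $k_r$ in \cite{HP} are $2\pi c$ and $\pi k$.}
\be
\label{eq:ck}
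c=\frac{(5\nu^2+3)\,l}{\nu(\nu^2+3)\,G}\ ,\qquad\kappa=\frac{\nu^2+3}{6\nu l\,G}\ .
\ee
A black hole with horizons at $r_+\ge r_-\ge0$ carries the charges
\be
\label{eq:MJ}
\begin{aligned}
M&=\frac{\nu^2+3}{24\nu G}\Big(\nu(r_++r_-)-\sqrt{(\nu^2+3)r_+r_-}\Big)\ ,\\
J&=\frac{M^2}{\kappa}-\frac{(\nu^2+3)(5\nu^2+3)\,l}{384\,\nu G}\,(r_+-r_-)^2\ .
\end{aligned}
\ee

Let $S_\pm$, $\beta_\pm$ and $\omega_\pm=\beta_\pm\Omega_\pm$ be the entropies and potentials at the two horizons. The natural variables of \cite{HP} are defined by $S_\pm=S_l\pm S_r$, and likewise for $\beta$, $\omega$ and the on-shell action $I=\beta M-S-\omega J$. The left-moving sector has
\be
\label{eq:left}
\beta_l=\frac{4\pi\nu l}{\nu^2+3}\ ,\qquad\omega_l=0\ ,\qquad S_l=\beta_lM\ ,\qquad I_l=0\ .
\ee
The right-moving sector has
\be
\label{eq:right}
\begin{gathered}
\omega_r=\frac{8\pi}{(\nu^2+3)(r_+-r_-)}\ ,\qquad\beta_r=\frac{2\omega_rM}{\kappa}\ ,\qquad S_r=\frac{\pi l(5\nu^2+3)}{24\nu G}(r_+-r_-)\ ,\\
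I_r(\beta_r,\omega_r)=-\frac{\pi^2c}{6\,\omega_r}+\frac{\kappa\,\beta_r^2}{4\,\omega_r}\ .
\end{gathered}
\ee
The outer entropy $S_l+S_r$ is \eqref{eq:S}.

\section{Holographic match and the frozen potential}
\label{sec:match}

The dictionary is $n=-J$ and $p=M$, so that $S_r=4\pi\sqrt{aE}$. The remaining datum is the vacuum mass, which in TMG is $\pm i/6G$ \cite{DHH}. It gives
\be
\label{eq:bgrav}
24b=\frac{4\nu l}{(\nu^2+3)\,G}\ ,\qquad\beta_l=4\pi\sqrt{\frac b\kappa}=\frac{2\pi}{3G\kappa}\ .
\ee
This agrees with \eqref{eq:left}, and it is the relation between the frozen potential and the level observed in \cite{HP}. From \eqref{eq:ck} and \eqref{eq:bgrav} we get $c-24b=3/\mu G$, the gravitational anomaly \cite{ALPSS}. At the classical level, the integer of Result~\ref{res:quant} is thus the Chern-Simons coupling, $8N+2\simeq3/\mu G$.

Result~\ref{res:nogo} with $L_0\ge0$ would restrict the masses to
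\be
M\le\frac{\sqrt{5\nu^2+3}}{12\,\nu G}\ ,
\ee
which excludes all large black holes. Result~\ref{res:count} covers them. For $\nu>1$, \eqref{eq:MJ} bounds $M$ from below by a positive multiple of $r_++r_-$. So $\Lambda\to\infty$ whenever $r_+-r_-\to\infty$, with no condition on $r_-/r_+$ or on the sign of $J$. The Cardy regime $r_+\gg r_-$ of \cite{HP} is a special case.

These conclusions apply to actual spectra. Given $\nu$ and large $l/G$, choose $m$ and $m'$ in \eqref{eq:E8} so that $c$ and $24b$ are within $4$ of their gravitational values, and take $\kappa$ from \eqref{eq:ck}. The leading entropy of this spectrum then agrees with \eqref{eq:S} to relative order $G/l$. The agreement is exact when
\be
\frac{8m+1}{8m'-1}=\frac{5\nu^2+3}{4\nu^2}\ ,\qquad\frac{l}{\nu G}=8(m-m')+2\ ,
\ee
which occurs for a dense set of $\nu$.

We can also see why no imaginary charge appeared in the grand-canonical match of \cite{HP}. The vacua contribute to the right side of \eqref{eq:crossing} the term
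\be
\frac g2\,\frac{\sqrt{-i\tau}}{\sqrt{i\sigma}}\;e^{2\pi ia/\tau}\sum_\pm\exp\left[\frac{i\pi\kappa}{2\sigma}\Big(z\pm\frac{i\beta_l}{2\pi}\Big)^2\right]\ .
\ee
Unlike the full trace, this elementary function can always be continued to $\sigma=\tau=i\omega/2\pi$. With $z=i\beta/2\pi$ it becomes, up to a constant factor,
\be
e^{-I_r(\beta-\beta_l,\,\omega)}+e^{-I_r(\beta+\beta_l,\,\omega)}\ .
\ee
At the outer horizon $\beta=\beta_l+\beta_r$ and $\omega=\omega_r$, so the first exponent is exactly the action \eqref{eq:right}. The vacuum charge has been absorbed into the shift from $\beta_+$ to $\beta_r$. No constant is left over after completing the square, which is the statement $I_l=0$. The second term gives the same action at $(\beta,\omega)=(-\beta_-,-\omega_-)$, so the conjugate vacuum corresponds to the inner horizon. In the microcanonical ensemble the two terms combine as
\be
2\cosh(\beta_lM)\,e^{S_r}=e^{S_+}+e^{-S_-}\ ,
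\ee
which is the combination appearing in \eqref{eq:cosh}.

Two limitations should be kept in mind. First, Result~\ref{res:exist} constructs representations with exactly covariant spectra. It does not construct local correlation functions, and we do not claim that \eqref{eq:E8} is the dual of TMG. Second, our estimates hold at fixed $c$ and large charges, so they do not cover black holes whose entropy is of order $c$. It would be interesting to derive \eqref{eq:crossing} from the gravitational path integral. The term $-2\log S_r$, and the absence of a term $\log M$ in the density per unit mass, give a one-loop test of it.

\appendix

\section{Proof of the counting formula}
\label{app:bulk}

Set $t=\sqrt{a/E_0}$ and $s=\sqrt{b/F_0}$, and take $\Lambda$ large enough that $t,s\le1$. We write
\be
u=t+ix\ ,\qquad v=s+iy\ ,\qquad t'=\re\frac1u\ ,\qquad s'=\re\frac1v\ ,
\ee
and abbreviate
\be
K_r=t^2e^{2\pi a/t}\ ,\qquad K_l=s\,e^{2\pi b/s}\ ,\qquad\rho_0=e^{2\pi(tE_0+sF_0)}K_rK_l\ .
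\ee
Up to constant factors, $\rho_0$ equals both $\rho_r(E_0)\rho_l(F_0)$ and $\varrho(n,M)/M$.

For $|x|\le t$ we have $t'\le1/t-x^2/2t^3$, and for $|x|\ge t$ we have $t'\le1/2t$. The same holds for $s'$. A Gaussian integral then gives
\be
\label{eq:gauss}
\int_{-1}^1|u|^{1/2}e^{2\pi at'}\dd x\le CK_r\ ,\qquad\int_{-1}^1|v|^{-1/2}e^{2\pi bs'}\dd y\le CK_l\ .
\ee

\subsection{The two measures}

We compare the weighted counting measure at spin $n$,
\be
\mathfrak m=\sum_{L_0-a=n}e^{-2\pi(t+s)(F-F_0)}\,\delta_{F-F_0}\ ,
\ee
with a continuous one. To define the latter, let
\be
f_r(u)=u^{1/2}\Big(e^{2\pi a/u}-1-\frac{2\pi a}{u}\Big)\ ,\qquad f_l(v)=v^{-1/2}\big(e^{2\pi b/v}-1\big)\ .
\ee
Expanding in inverse powers shows that these are the Laplace transforms, with kernels $e^{-2\pi uE}$ and $e^{-2\pi vF}$, of continuous functions $\rho_r^\circ,\rho_l^\circ\ge0$ supported on the positive axis. For large arguments,
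\be
\label{eq:circ}
\begin{aligned}
\rho^\circ_r(E)&=2\pi\Big(\frac aE\Big)^{3/4}I_{-3/2}\big(4\pi\sqrt{aE}\big)+O(E^{-1/2})=\rho_r(E)\big(1+O(E^{-1/2})\big)\ ,\\
\rho^\circ_l(F)&=\rho_l(F)-\sqrt{2/F}\ ,
\end{aligned}
\ee
where $I_{-3/2}$ is the modified Bessel function. For $|x|,|y|\ge\frac12$ we have $|f_r|\le C|u|^{-3/2}$ and $|f_l|\le C|v|^{-3/2}$. With \eqref{eq:gauss} this gives $\int_{\mathbb R}|f_r|\,\dd x\le CK_r$ and $\int_{\mathbb R}|f_l|\,\dd y\le CK_l$.

Let $\mathfrak m_0$ be the measure with density
\be
\label{eq:model}
\begin{aligned}
\mathfrak m_0(\xi)&=g\,e^{-2\pi(t+s)\xi}\rho^\circ_r(E_0+\xi)\,\rho^\circ_l(F_0+\xi)\\
&=g\iint_{\mathbb R^2}\dd x\,\dd y\;e^{2\pi i(x+y)\xi}\,e^{2\pi(uE_0+vF_0)}f_r(u)f_l(v)\ .
\end{aligned}
\ee
The second line is Fourier inversion. It shows that $\mathfrak m_0(\xi)\le C\rho_0$ for all $\xi$.

Fix an even Schwartz function $\phi\ge0$ with $\int\phi=1$, positive on $[-1,1]$, whose Fourier transform $\hat\phi(\lambda)=\int\phi(\xi)e^{-2\pi i\lambda\xi}\dd\xi$ is supported in $[-\frac14,\frac14]$. For example, take the normalized square of the Fourier transform of an even non-negative bump supported in $[-\frac18,\frac18]$. Then
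\be
\label{eq:smooth}
(\mathfrak m*\phi)(\xi)=\int_{-1/2}^{1/2}\dd x\int\dd y\;\hat\phi(x+y)\,e^{2\pi i(x+y)\xi}\,e^{2\pi(uE_0+vF_0)}\,Y(u,v)\ .
\ee
To see this, integrate over $x$ at fixed $x+y$. By (W3) this projects onto $E-F=n$, and the remaining integral is the Fourier representation of $\phi$. Only $|y|\le\frac34$ contributes. Likewise, $\mathfrak m_0*\phi$ is given by \eqref{eq:model} with $\hat\phi(x+y)$ inserted.

\subsection{Vacuum dominance}

We claim that for some $\gamma>0$ depending only on the spectrum,
\be
\label{eq:key}
\sup_\xi\big|\big((\mathfrak m-\mathfrak m_0)*\phi\big)(\xi)\big|\le C\rho_0\,e^{-\gamma\Lambda}\ .
\ee
Insert the crossing equation in \eqref{eq:smooth},
\be
Y(u,v)=u^{1/2}v^{-1/2}\Big(g\,e^{2\pi a/u+2\pi b/v}+R(1/u,1/v)\Big)\ ,
\ee
where $R$ is the trace over the states that are not vacua. By positivity, $|R(1/u,1/v)|\le R(t',s')$.

Only finitely many states have $E+F$ below a given value. Hence there is a $\delta$ with $0<\delta<\frac14\min(a,b)$ such that every state in $R$ has $E\ge\delta-a$ or $F\ge\delta-b$. Put $P_r=e^{2\pi(a-\delta)/t}$ and $P_l=e^{2\pi(b-\delta)/s}$. If $t',s'\ge1$, the choice of $\delta$ together with $t'\le1/t$ and $s'\le1/s$ gives
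\be
R(t',s')\le C\big(P_r\,e^{2\pi bs'}+e^{2\pi at'}P_l\big)\ .
\ee
Otherwise we use $R\le Y\le Cw_rw_l$ from \eqref{eq:apriori}. If $t'\le1$, then $1/t'=t+x^2/t\le1+\frac{1}{4t}$, so $w_r(t')\le CP_r$. If $s'\le1$, then $1/s'\le1+\frac{9}{16s}$, so $w_l(s')\le CP_l$. In all cases
\be
R(t',s')\le C\big(P_r\,e^{2\pi bs'}+e^{2\pi at'}P_l+P_rP_l\big)\ .
\ee
By \eqref{eq:gauss}, the contribution of $R$ to \eqref{eq:smooth} is at most
\be
\label{eq:err}
C\,e^{2\pi(tE_0+sF_0)}\big(P_rK_l+K_rP_l+P_rP_l\big)\le C\rho_0\big(e^{-\pi\delta/t}+e^{-\pi\delta/s}\big)\ .
\ee

It remains to compare the vacuum term with $\mathfrak m_0*\phi$. On the domain of \eqref{eq:smooth} we have
\be
\big|u^{1/2}e^{2\pi a/u}-f_r\big|\le C|u|^{-1/2}\ ,\qquad\big|v^{-1/2}e^{2\pi b/v}-f_l\big|=|v|^{-1/2}\ ,
\ee
and both bounds have integrals of order one. The integral of $|f_r|$ over $|x|\ge\frac12$ is also of order one. The two expressions therefore differ by at most $Ce^{2\pi(tE_0+sF_0)}(K_r+K_l)$, which is within the bound \eqref{eq:err}. This proves \eqref{eq:key}, with $\gamma=\pi\delta/\max(\sqrt a,\sqrt b)$.

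\subsection{Sharp windows}

By \eqref{eq:key} we have $\mathfrak m*\phi\le C\rho_0$. Since $\phi$ is positive on $[-1,1]$, the measure $\mathfrak m$ gives mass at most $C\rho_0$ to every unit interval, and so does $\mathfrak m_0$.

For $0\le W\le\Lambda$, let $\chi(\xi)=e^{2\pi(t+s)\xi}$ on $[0,W]$ and $\chi=0$ elsewhere. Then $\int\chi\,\dd\mathfrak m$ is the number of states of spin $n$ with $F_0\le F\le F_0+W$. Since $(t+s)W\le\sqrt a+\sqrt b$, the total variation of $\chi$ is at most $C$, and $\|\chi\|_1\le C\Lambda$. The bound on the variation gives
\be
\sum_{r\in\mathbb Z}\ \sup_{r\le\xi\le r+1}|\chi(\xi)-\chi(\xi-\zeta)|\le C(1+|\zeta|)\ .
\ee
Averaging over $\zeta$ with weight $\phi$ and using the bound on unit intervals, we find
\be
\Big|\int(\chi-\chi*\phi)\,\dd(\mathfrak m-\mathfrak m_0)\Big|\le C\rho_0\ .
\ee
On the other hand, \eqref{eq:key} gives
\be
\Big|\int(\chi*\phi)\,\dd(\mathfrak m-\mathfrak m_0)\Big|\le\|\chi\|_1\,C\rho_0\,e^{-\gamma\Lambda}\le C\rho_0\ .
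\ee
By \eqref{eq:circ}, replacing $\rho^\circ_{r,l}$ by $\rho_{r,l}$ in $\int\chi\,\dd\mathfrak m_0$ costs $O(\rho_0W/\Lambda)$. Hence
\be
\#\{L_0-a=n,\ F_0\le F\le F_0+W\}=g\int_{F_0}^{F_0+W}\rho_r(n+F)\,\rho_l(F)\,\dd F+O(\rho_0)\ .
\ee
Exactly half of these states have $p>0$. Substituting $F=p^2/\kappa$ gives \eqref{eq:count}. \hfill$\square$

\section{Proof of the edge limits}
\label{app:edge}

Fix $s>0$, and take $n$ so large that $t=\sqrt{a/n}\le\min(1,s/2)$. In this appendix constants may depend on $s$. With $u=t+ix$, projection onto spin $n$ and \eqref{eq:Y} give
\be
\Tr_{L_0-a=n}e^{-2\pi sF}=\int_{-1/2}^{1/2}\dd x\;e^{2\pi un}\,\frac{u^{1/2}}{(s-u)^{1/2}}\;Y\Big(\frac1u,\frac1{s-u}\Big)\ .
\ee
The second argument of $Y$ stays in a compact subset of the right half-plane.

For $t\le|x|\le\frac12$ we have $t'\le\frac1{2t}$ and $1/t'\le1+\frac1{4t}$. By \eqref{eq:apriori} the integrand is then at most $Ce^{2\pi tn+\pi a/t}$, which is exponentially smaller than $\rho_r(n)$.

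For $|x|\le t$ we have $t'\ge\frac1{2t}\to\infty$. Dominated convergence in the trace gives, uniformly on this range,
\be
\frac{e^{-2\pi a/u}}{(s-u)^{1/2}}\;Y\Big(\frac1u,\frac1{s-u}\Big)\ \longrightarrow\ s^{-1/2}\,\Tr_{E=-a}\,e^{-2\pi F/s}\ .
\ee
The remaining factor of the integrand is $u^{1/2}e^{2\pi un+2\pi a/u}$. By \eqref{eq:gauss}, the integral of its modulus is at most $C\rho_r(n)$. By the inversion formula for $f_r$ and \eqref{eq:circ}, its integral over $|x|\le t$ is $\rho_r(n)(1+o(1))$. This proves \eqref{eq:edge1}.

For \eqref{eq:edge2}, fix $t>0$, set $s=\sqrt{b/|n|}$ and $v=s+iy$, and start from
\be
\Tr_{L_0-a=n}e^{-2\pi tE}=\int_{-1/2}^{1/2}\dd y\;e^{2\pi v|n|}\,\frac{(t-v)^{1/2}}{v^{1/2}}\;Y\Big(\frac1{t-v},\frac1v\Big)\ .
\ee
For $|y|\ge s$ the integrand is at most $Cs^{-1}e^{2\pi s|n|+\pi b/s}$, which is exponentially smaller than $\rho_l(|n|)$. For $|y|\le s$ the previous argument applies, with $w_l$, $f_l$ and $\rho_l$ in place of $w_r$, $f_r$ and $\rho_r$. \hfill$\square$

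\end{document}
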